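\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\real}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\method}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{Sparsity Constrained Least Squares Below $s\log n$ Measurements:\\ Stability Conditions and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how few linear measurements allow every $s$-sparse vector in $\real^n$ to be recovered stably and in polynomial time. Minimization of the $\ell_1$ norm needs order $s\log(n/s)$ measurements, whatever the matrix. Prony's method needs only $2s$, but amplifies noise exponentially. We show that for every $\tau>0$ there are matrices with $O(s\log^{\tau}(2n/s))$ rows for which a polynomial-time algorithm recovers all $s$-sparse vectors under arbitrary noise. The noise amplification is within a factor $n^{o(1)}$ of the best possible. More generally, polynomial-time algorithms attain the information-theoretic tradeoff between measurements and stability, up to an arbitrarily small loss in an exponent. The algorithm is a nested form of iterative hard thresholding. The same number of measurements suffices for sparse phase retrieval.
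\end{abstract}

\section{Introduction}

The basic computational problem of sparse recovery is
$$ \mbox{(P):}\qquad \min\ \|Ax-b\|^2\quad\mbox{s.t.}\quad \|x\|_0\le s,$$
where $A\in\real^{m\times n}$, $b\in\real^m$ and $1\le s<n$. Beck and Eldar \cite{BE13} developed optimality conditions and algorithms for this problem and its nonlinear extensions. Two different numbers of measurements appear in their discussion. An exact sparse solution is unique once every $2s$ columns of $A$ are independent, which takes $m=2s$. The recovery guarantees of compressed sensing take $m$ of order $s\log n$. Each number comes with a classical method.

\begin{example}[Convex and thresholding methods]
For a Gaussian matrix with $O(s\log(2n/s))$ rows, both $\ell_1$ minimization \cite{CRT06,D06} and iterative hard thresholding (IHT) \cite{BD09} recover all $s$-sparse vectors stably. No choice of matrix removes the logarithm for $\ell_1$ minimization, even when there is no noise \cite{FPRU10}.
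\end{example}

\begin{example}[Prony's method]
Every $s$-sparse vector can be computed from $2s$ consecutive Fourier coefficients \cite[Chapter 2]{FR13}. However, when $n$ is much larger than $m$, adjacent columns of such a matrix form submatrices whose condition numbers are exponential in $s$; see \cite{M15}. The data must therefore be known to at least order $s$ digits.
\end{example}

Nothing in information theory forces a choice between these two. With $O(s)$ random measurements, the global minimizer of (P) amplifies noise only polynomially, so that $O(\log n)$ digits suffice. Global minimizers of the $\ell_p$ quasinorm also reduce the logarithmic term when $p$ is small \cite{CS08}. The difficulty is to compute such a solution. This leads to the question studied here: can a polynomial-time algorithm recover \emph{every} $s$-sparse real vector from far fewer than $s\log(n/s)$ measurements, each known to $O(\log n)$ digits?

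We show that it can. For every fixed $\tau>0$, order $s\log^\tau(2n/s)$ measurements are enough. With the normalization $\|A\|\le1$, the recovery error is at most $\sqrt{n/s}\cdot n^{o(1)}$ times the noise, and every matrix with $m$ rows loses a factor $\sqrt{n/m}$. Theorems~\ref{thm:lower} and~\ref{thm:main} give nearly matching bounds on the factor $n^{o(1)}$ for each $\tau$.

To our knowledge, the earlier efficient and robust methods with $O(s)$ measurements all give up uniformity when $n/s$ is large. Spatial coupling \cite{DJM13} treats a random signal with a known distribution. Sparse-graph schemes such as \cite{BJCC16} recover a signal that is chosen independently of the matrix. For Gaussian matrices there is evidence that efficient algorithms need the logarithm \cite{GZ17,BEHSWZ22}, and our matrices are specially designed. They are also too ill-conditioned for the general guarantees of sparse convex optimization. Those enlarge the support by a factor proportional to the restricted condition number \cite{AS22}, a dependence that is essentially necessary under a small-set expansion hypothesis \cite{LMW26}.

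The construction uses three known ideas. Vectors supported on a rooted binary subtree need no logarithm, as shown by Baraniuk, Cevher, Duarte and Hegde \cite{BCDH10}. Sums over a tree of intervals, and estimation by medians of hashed sums, are standard in sketching \cite{CM05}. Repeatedly halving the number of wrongly estimated entries is the strategy of \cite{IR08,PS12}. The new ingredient is a linear lifting under which \emph{every} sparse vector becomes close, relative to its own norm, to a vector supported on a small rooted subforest. This applies in particular to the error of the current iterate, so a decoder for subforests can improve the iterate indefinitely.

In Section~\ref{sec:cond} we define stable recovery, prove a necessary condition, and state the main theorem. Section~\ref{sec:alg} presents three algorithms and combines them. The longer proofs are collected in Section~\ref{sec:proof}.

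\section{Stability Conditions}\label{sec:cond}

\subsection{Notation and Assumptions}

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. Logarithms are to base $2$. We write $C_s=\{x:\|x\|_0\le s\}$, and $P_{\cS}(y)$ is any nearest point to $y$ in $\cS$. The vector $x_T$ agrees with $x$ on the index set $T$ and vanishes elsewhere. The letters $c,C$ denote positive constants that may change from line to line. Running time counts arithmetic operations and comparisons on real numbers.

We often index coordinates by the nodes of a rooted forest. A \emph{subforest} is a set of nodes that contains all ancestors of its members. The set of vectors supported in a subforest of at most $k$ nodes is denoted by $\cT_k$. Given nonnegative node weights, a heaviest subforest of at most $k$ nodes is found in polynomial time by dynamic programming from the leaves upward. In particular, $P_{\cT_k}$ is computable in polynomial time.

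\begin{lem}\label{lem:count}
Suppose that a forest has at most $k$ roots and that each node has at most $2^a$ children, where $a\ge1$. Then it has at most $2^{4ak}$ subforests of at most $k$ nodes.
\end{lem}
\noindent{\bf Proof.} Record which roots are present. Then visit the subforest in breadth-first order and record, in $2^a$ bits per node, which children are present. After padding, this string has length $k2^a$ and at most $k$ ones. There are at most $2^k(e2^a)^k\le2^{4ak}$ records. \qed

\subsection{A Necessary Condition}

\begin{defin}
Let $\cS\subseteq\real^n$ and $\Lambda\ge1$. An $(m,\Lambda)$-scheme for $\cS$ is a matrix $A$ with at most $m$ rows and $\|A\|\le1$, together with a deterministic decoder. Given $b$ and a tolerance $\eta>0$, the decoder returns $\hat x$ such that
$$ \|\hat x-x\|\le\Lambda\eta\quad\mbox{for every } x\in\cS \mbox{ with } \|Ax-b\|\le\eta. $$
A family of schemes is efficient if the running time is polynomial in $n$, $\Lambda$ and $\log(2+\|b\|/\eta)$.
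\end{defin}

The decoder may store the factors from which $A$ is built. It is stopped at its time bound if no such $x$ exists. Applying the definition to $b=A(x+x')/2$ gives
\begin{equation}\label{eq:inj}
\|x-x'\|\le\Lambda\|A(x-x')\|\quad\mbox{for all }x,x'\in\cS.
\end{equation}
For $\cS=C_s$ this is a quantitative form of the $2s$-regularity of \cite{BE13}. Since $\|A\|_F^2\le m$, some column has norm at most $\sqrt{m/n}$, and so $\Lambda\ge\sqrt{n/m}$. The standard packing argument, as in \cite{DIPW10,FPRU10}, gives more.

\begin{theorem}\label{thm:lower}
Every $(m,\Lambda)$-scheme for $C_s\subseteq\real^n$, efficient or not, satisfies
$$ \Big(1+4\Lambda\sqrt{m/n}\Big)^m\ \ge\ \frac12\Big(\frac{n}{4s}\Big)^{s/2}. $$
\end{theorem}
\noindent{\bf Proof.} Fix $s$ disjoint groups of $p=\lfloor n/s\rfloor\ge n/(2s)$ coordinates. Consider the $(2p)^s$ vectors in $C_s$ that have one entry $\pm1$ in each group. The mean of $\|Ax\|^2$ over them is at most $m/p$, so at least half satisfy $\|Ax\|\le\sqrt{2m/p}$. Each vector agrees in more than $s/2$ groups with at most $2^s(2p)^{s/2}$ vectors. We can thus choose greedily, from this half, at least $\frac12(p/2)^{s/2}$ vectors at mutual distance at least $\sqrt s$. By \eqref{eq:inj}, their images are $\sqrt s/\Lambda$-separated. A comparison of volumes in $\real^m$ gives the claim. \qed

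\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Fix $0\le\tau<1$ and $\varepsilon>0$. There is a constant $C$ such that for all $1\le s<n$, with $\beta=\lceil\log(2n/s)\rceil$, the set $C_s\subseteq\real^n$ has an efficient $(m,\Lambda)$-scheme with
$$ m\le C\,s\,\beta^{\tau},\qquad \Lambda=\sqrt{n/s}\cdot 2^{\,C\beta^{1-\tau+\varepsilon}}. $$
\end{theorem}
\noindent{\bf Proof.} See Section~\ref{sec:nest}.

\medskip
When $\varepsilon<\tau$ we have $\Lambda\le\sqrt{n/s}\cdot n^{o(1)}$, so the decoder runs in polynomial time. Conversely, for $m\le Cs\beta^\tau$ and large $\beta$, Theorem~\ref{thm:lower} forces
$$ \Lambda\ge\sqrt{n/s}\cdot2^{\,c\beta^{1-\tau}}. $$
The exponent $1-\tau$ is therefore optimal, even among decoders with unlimited time.

\begin{remark}
At the endpoint $\tau=0$ the theorem gives $O(s)$ measurements. Time and amplification are then polynomial if $\beta\le(\log n)^{1/(1+\varepsilon)}$, and are $2^{O((\log n)^{1+\varepsilon})}$ in general. We do not know whether both can be made polynomial for all $s$ with $m=O(s)$. The matrices are obtained by the probabilistic method, and the constants and the degree of the running time depend on $\varepsilon$.
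\end{remark}

The noise level need not be known. In fact, one obtains an approximate global minimizer of (P) for every right-hand side.

\begin{corollary}\label{cor:global}
Let $A$ and $\Lambda$ be as in Theorem~\ref{thm:main}. Given any $b$ and $\delta>0$, one can compute, in time polynomial in $n$, $\Lambda$ and $\log(2+\|b\|/\delta)$, a vector $\hat x\in C_s$ such that for all $x\in C_s$,
$$ \|\hat x-x\|\le12\Lambda(\|Ax-b\|+\delta),\qquad \|A\hat x-b\|\le13\Lambda(\|Ax-b\|+\delta). $$
\end{corollary}
\noindent{\bf Proof.} We use Lepski's selection rule. Let $\eta_j=2^j\delta$ for $0\le j\le J$, where $J$ is the first index with $\eta_J\ge\|b\|$. Let $x^j$ be the output for tolerance $\eta_j$. Select the least $j$ such that $\|x^j-x^l\|\le\Lambda(\eta_j+\eta_l)$ for all $l>j$.

Put $r=\|Ax-b\|$. If $r\le\eta_l$, then $l$ passes this test, so $j\le l$ and $\|x^j-x\|\le3\Lambda\eta_l$. For $r\le\eta_J$, the least such $l$ gives $\|x^j-x\|\le6\Lambda(r+\delta)$. For $r>\eta_J$, the same argument applied to the zero vector gives $\|x^j\|\le3\Lambda r$, and \eqref{eq:inj} gives $\|x\|\le2\Lambda r$. Taking $\hat x=P_{C_s}(x^j)$ at most doubles the distance to $x$. The second inequality follows from $\|A\|\le1$. \qed

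\begin{example}[Quadratic measurements]
Cand\`es and Li \cite{CL14} showed that there are $N=O(m)$ vectors $g_i\in\real^m$ with the following property. For all $y$ and $w$, if $c_i=(g_i^Ty)^2+w_i$, then a minimizer of $\sum_i|g_i^TXg_i-c_i|$ over $X\succeq0$ satisfies $\|X-yy^T\|_F\le C\|w\|_1/N$. A best rank-one approximation $\hat y\hat y^T$ of $X$ then satisfies $\min_\pm\|\hat y\pm y\|^2\le C\|w\|_1/N$.

Following the two-stage approach of \cite{IVW17}, take $a_i=A^Tg_i$ and apply Corollary~\ref{cor:global} to $b=\hat y$. For every fixed $\tau>0$, this recovers every $x\in C_s$ up to sign, in polynomial time, from $O(s\beta^\tau)$ measurements $(a_i^Tx)^2+w_i$. The error is $O(\Lambda(\sqrt{\|w\|_1/N}+\delta))$.
\end{example}

\section{Algorithms}\label{sec:alg}

Three methods are needed. The IHT method handles small families of supports. The lifted IHT method reduces $C_s$ to $\cT_{7s}$ without adding any measurements. The peeling method reduces $\cT_k$ back to ordinary sparsity, with a smaller ratio of dimension to sparsity. Alternating the last two proves Theorem~\ref{thm:main}.

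\subsection{The IHT Method}

The following result is known \cite{BCDH10,B11}. We include the short proof.

\begin{lem}\label{lem:iht}
Let $h\ge1$, and let $\cS\subseteq\real^N$ be a union of at most $e^h$ coordinate subspaces, each of dimension at most $h$. There is a matrix $G$ with at most $Ch$ rows such that $\|G\|\le C\sqrt{1+N/h}$ and $\|Gz\|\le2\|z\|$ on $\cS$, with the following property. If $z\in\cS$ and $\|Gz-b\|\le\eta$, then the iteration
$$ z^0=0,\qquad z^{j+1}=P_{\cS}\big(z^j+G^T(b-Gz^j)\big) $$
satisfies $\|z^j-z\|\le5\eta$ after $O(\log(2+\|b\|/\eta))$ steps.
\end{lem}
\noindent{\bf Proof.} Take $m=\lceil Ch\rceil$ rows with independent $N(0,1/m)$ entries. The singular values of any fixed $d\le m$ columns lie within $\sqrt{d/m}+t$ of $1$, except with probability $2e^{-mt^2/2}$, and the upper bound holds for all $d$ \cite{V12}. With positive probability, the bound on $\|G\|$ therefore holds, and $\|G_V^TG_V-I\|\le1/4$ whenever $V$ is a union of three admissible supports. Here $G_V$ consists of the columns in $V$.

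Let $V$ be the union of the supports of $z,z^j,z^{j+1}$, and let $y=z^j+G^T(b-Gz^j)$. Since $\|z^{j+1}-y_V\|\le\|z-y_V\|$,
$$ \|z^{j+1}-z\|\le2\|y_V-z\|\le\tfrac12\|z^j-z\|+\sqrt5\,\eta. $$
The claim follows because $\|z\|\le2(\|b\|+\eta)$ and $2\sqrt5<5$. \qed

\subsection{The Lifted IHT Method}\label{sec:lift}

Fix integers $a,L\ge1$ and let $K=2^{aL}$. Consider the forest of $s$ complete $2^a$-ary trees of depth $L$. It has at most $2sK$ nodes, and we identify its leaves with the coordinates of $\real^{sK}$. Let $\ell(v)\in\{0,\dots,L\}$ be the depth of a node $v$. Let $u[v]$ be the restriction of $u\in\real^{sK}$ to the leaves of the subtree rooted at $v$.

Each node will hold one weighted sum of $u[v]$. Such a sum may cancel. The next lemma shows that, for suitable weights, the number of cancellations is at most twice the number of nonzero entries, whatever the depth.

\begin{lem}\label{lem:weights}
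Let $\gamma=1/(32K^6)$. There are vectors $w_v$ with $\|w_v\|\le1$, and $w_v=1$ at the leaves, such that for every $u\in\real^{sK}$ at most $2\|u\|_0$ nodes satisfy
\begin{equation}\label{eq:weak}
|\langle w_v,u[v]\rangle|<\gamma\,\|u[v]\|.
\end{equation}
\end{lem}
\noindent{\bf Proof.} See Section~\ref{sec:pf-weights}.

\medskip
Suppose that $B$ is the matrix of an $(m,\Lambda_0)$-scheme for $\cT_{7s}$ on this forest. Put $g=16\Lambda_0/\gamma$ and define
\begin{equation}\label{eq:W}
(Wu)_v=\tfrac12\,g^{-\ell(v)}\langle w_v,u[v]\rangle,\qquad A=BW.
\end{equation}
The nodes of each depth partition the leaves. Hence $\|W\|^2\le\frac14\sum_{\ell\ge0}g^{-2\ell}\le1$, and $\|A\|\le1$.

Projecting onto $WC_s$ is itself a sparse least squares problem. We enlarge this set so that the projection splits into small independent problems.

\begin{defin}
The set $\cM$ consists of the vectors $Wx'+f$ for which there is a subforest $F$ of at most $s$ nodes such that $f$ is supported on $F$, $x'\in C_s$, and $\|x'[v]\|_0\le L+1$ for every $v\notin F$.
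\end{defin}

\begin{lem}\label{lem:model}
\begin{itemize}
\item[(i)] $WC_s\subseteq\cM$.
\item[(ii)] $P_{\cM}$ is computable in time polynomial in $s$ and $K^L$.
\item[(iii)] Let $x\in C_s$, $y\in\cM$ and $z=Wx-y$. There is a subforest $T$ of at most $7s$ nodes such that $\|z-z_T\|\le\|z\|/(8\Lambda_0)$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.} See Section~\ref{sec:pf-model}.

\medskip
The vector $Wx$ may have $s(L+1)$ nonzero entries, far more than the decoder of $B$ can find at once. By part (iii), however, that decoder can always find the dominant part of the current error. It takes the place of the gradient step.

\method{{\bf The Lifted IHT Method}

\medskip
{\bf Input:} $b$ and $\eta$.

$\bullet$ {\bf Initialization:} $y^0=0$ and $\rho_0=2\Lambda_0(\|b\|+\eta)$.

$\bullet$ {\bf General step} (while $\rho_j>5\Lambda_0\eta$): apply the decoder of $B$ to $b-By^j$ with tolerance $\eta+\rho_j/(8\Lambda_0)$, obtaining $\hat z$. Set
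$$ y^{j+1}=P_{\cM}(y^j+\hat z),\qquad \rho_{j+1}=\rho_j/2+2\Lambda_0\eta. $$
$\bullet$ {\bf Output:} $2g^L$ times the restriction of the last iterate to the leaves.}

\begin{theorem}\label{thm:lift}
The matrix $A=BW$ and the lifted IHT method form an $(m,(512K^6\Lambda_0)^{L+1})$-scheme for $C_s\subseteq\real^{sK}$. The method takes $O(\log(2+\|b\|/\eta))$ steps.
\end{theorem}
\noindent{\bf Proof.} See Section~\ref{sec:pf-lift}.

\subsection{The Peeling Method}

The bound of Theorem~\ref{thm:lift} is exponential in the depth, so shallow trees are preferable. Shallow trees have too many subforests for Lemma~\ref{lem:iht}, and they need a different decoder.

Let $k\ge1$, $\beta\ge2$, $1\le a\le\beta$ and $\alpha\ge160$ be integers. Consider a forest with at most $k$ roots, at most $2^a$ children per node, and $N\le k2^\beta$ nodes.

\begin{theorem}\label{thm:peel}
Suppose that for every integer $s'\ge1$ the set $C_{s'}\subseteq\real^{s'2^\alpha}$ has an $(Ms',\Lambda_1)$-scheme, where $M\ge1$. Then $\cT_k$ has an $(m,\Lambda_0)$-scheme with
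$$ m\le CMk\Big(1+\frac{a\log\beta}{\alpha}\Big),\qquad \Lambda_0=2^{\beta/2}(\beta\Lambda_1)^{C\log\beta}, $$
where $C$ is absolute. Its decoder makes at most $\lceil\log\beta\rceil$ calls to the given decoders, each with $s'\le Ck\beta$. Its other work is polynomial in $N$, $k$, $\beta$, $2^\alpha$ and $\log(2+\Lambda_0\|b\|/\eta)$.
\end{theorem}
\noindent{\bf Proof.} See Section~\ref{sec:pf-peel}.

\medskip
The scheme is as follows. Round $k$ up to a power of two. Let $I=\min\{\lceil\log\beta\rceil,1+\log k\}$ and $k_i=k/2^i$. For $0\le i<I$ set
$$ d_i=\lceil1280\,a2^i/\alpha\rceil,\qquad t_i=d_ik_i/40,\qquad \lambda_i=80\cdot2^i . $$
Join every node by $d_i$ edges, with repetitions allowed, to a set of $2d_ik_i2^\alpha$ \emph{buckets}. We will show that this can be done so that the following holds.
\begin{itemize}
\item[(E)] If a set $Z$ of at most $2k_i$ nodes lies in a subforest of at most $3k$ nodes, then its edges reach at least $d_i|Z|-t_i$ distinct buckets.
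\end{itemize}
Let $H_i$ be the bucket-by-node matrix of edge counts, modified by setting to zero each row whose sum exceeds $Nd_i/t_i$. At most $t_i$ rows are set to zero. Let $A_i$ be the matrix of the given scheme for $s'=2d_ik_i$.

The measurement matrix consists of the blocks $A_iH_i$. If $k_I\ge1$, it also contains the matrix $G$ of Lemma~\ref{lem:iht} for $C_{k_I}\subseteq\real^N$. We describe the decoder before this matrix is normalized, and write $b_0,\dots,b_I$ for the blocks of the data.

\method{{\bf The Peeling Method}

\medskip
$\bullet$ {\bf Initialization:} $z^0=0$ and $\rho_0=0$.

$\bullet$ {\bf General step} ($i=0,\dots,I-1$):
\begin{enumerate}
\item Apply the decoder of $A_i$ to $b_i-A_iH_iz^i$ with tolerance $\eta_i=\eta+\lambda_i\rho_i\sqrt{t_i}$, obtaining $\hat h$.
\item For each node $v$, let $y_v$ be $z^i_v$ plus a median of $\hat h$ over the $d_i$ edges of $v$.
\item Let $\nu_i=\rho_i+\Lambda_1\eta_i/\sqrt{t_i}$, and mark the nodes with $|y_v|>\nu_i$. Find a subforest $T_{i+1}$ of at most $k$ nodes with the largest number of marked nodes.
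\item Set $z^{i+1}=y_{T_{i+1}}$ and $\rho_{i+1}=2\nu_i$.
\end{enumerate}
$\bullet$ {\bf Output:} if $k_I<1$, return $z^I$. Otherwise run IHT on $b_I-Gz^I$ with tolerance $\eta+4\rho_I\sqrt{2k\beta}$, and add the result to $z^I$.}

\subsection{Nesting the Methods}\label{sec:nest}

For $0<\theta\le1$, consider the following statement.
\begin{itemize}
\item[{[S$_\theta$]}] There is a constant $C$ such that for all integers $s,\beta\ge1$, the set $C_s\subseteq\real^{s2^\beta}$ has an efficient $(Cs,2^{C\beta^{1+\theta}})$-scheme.
\end{itemize}

\begin{lem}\label{lem:nest}
{\rm [S$_\theta$]} holds for every $\theta\in(0,1]$.
\end{lem}
\noindent{\bf Proof.} First take $a=1$ and $L=\beta$ in Section~\ref{sec:lift}. By Lemma~\ref{lem:count}, Lemma~\ref{lem:iht} applies to $\cT_{7s}$ with $h=21s$. After normalization it gives a $(Cs,C2^{\beta/2})$-scheme. Theorem~\ref{thm:lift} then gives [S$_1$].

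Now assume [S$_\theta$]. Given $s$ and $\beta$, choose
$$ a=\lceil\beta^{1/(1+\theta)}\rceil,\qquad L=\lceil\beta/a\rceil,\qquad \alpha=160\,a\lceil\log(2\beta)\rceil. $$
Then $2^\beta\le K\le2^{2\beta}$. Apply Theorem~\ref{thm:peel} to the forest of Section~\ref{sec:lift}, with $k=7s$ and with $2\beta$ in place of $\beta$. By [S$_\theta$], its hypothesis holds with $M=O(1)$ and
$$ \log\Lambda_1=C\alpha^{1+\theta}=O(\beta\log^2(2\beta)). $$
We obtain a scheme for $\cT_{7s}$ with $O(s)$ rows and $\log\Lambda_0=O(\beta\log^3(2\beta))$. Theorem~\ref{thm:lift}, followed by deletion of the extra columns, gives a scheme for $C_s\subseteq\real^{s2^\beta}$ with $O(s)$ rows and
$$ \log\Lambda=O\big(L\beta\log^3(2\beta)\big)=O\big(\beta^{1+\theta/(1+\theta)}\log^3(2\beta)\big). $$
These are the bounds of [S$_{\theta'}$] for $\theta'=\theta/(1+\theta/2)$. Since $1/\theta'=1/\theta+1/2$, any given exponent is reached after a constant number of repetitions.

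It remains to check efficiency. The quantities $K^L$, $2^\alpha$ and $\Lambda_1$ are polynomially bounded in $\Lambda$. Each decoder makes polynomially many calls to the next one, and every tolerance passed down is at least $\eta$. On valid input the lifted iterates have norm $O(\Lambda_0(\|b\|+\eta))$, and each of the $O(\log(2\beta))$ peeling steps enlarges the norms by a factor polynomial in $s$ and $\Lambda$. Thus the logarithm of the ratio of data to tolerance stays polynomial in every call. The nesting has constant depth, so the total time is polynomial. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.} Make the $n$ coordinates the children of $s$ new roots, with at most $2^\beta$ children each. Extending vectors by zero on the roots embeds $C_s$ in $\cT_{2s}$. Apply Theorem~\ref{thm:peel} with
$$ k=2s,\qquad a=\beta,\qquad \alpha=160\lceil\beta^{1-\tau}\log\beta\rceil, $$
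using [S$_\theta$] for $\theta=\min\{1,\varepsilon/2\}$, and delete the columns of the roots. The number of rows is $O(s(1+\beta\log\beta/\alpha))=O(s\beta^\tau)$. The amplification is
$$ 2^{\beta/2}\cdot2^{O((\log\beta+\alpha^{1+\theta})\log\beta)}\le\sqrt{n/s}\cdot2^{O(\beta^{1-\tau+\varepsilon})}. $$
Efficiency follows as in Lemma~\ref{lem:nest}. \qed

\section{Proofs of the Recovery Theorems}\label{sec:proof}

\subsection{The Lifted IHT Method}

\subsubsection{Proof of Lemma~\ref{lem:weights}}\label{sec:pf-weights}

It suffices to treat one tree and copy its weights to the others. A leaf never satisfies \eqref{eq:weak}, and neither does a node with $u[v]=0$. There are fewer than $K$ internal nodes. For these, let $w_v=\omega_v/\sqrt K$, where all entries of all the $\omega_v$ are independent and uniform on $[-1,1]$. With $\zeta=K\gamma=1/(32K^5)$, inequality \eqref{eq:weak} implies
\begin{equation}\label{eq:weak2}
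|\langle\omega_v,u[v]\rangle|<\zeta\|u[v]\|_\infty.
\end{equation}

We need a finite net that approximates all restrictions of $u$ in relative terms. Let $\|u\|_0=r\ge1$, and order the nonzero magnitudes as $\mu_1\ge\dots\ge\mu_r$. Round each ratio $\mu_{j+1}/\mu_j\in(0,1]$ up to a multiple of $\zeta/K^2$. Let $u'$ have the same ordered support and signs as $u$, largest magnitude $1$, and the rounded ratios. There are at most $(2K^3/\zeta)^r$ possible vectors $u'$.

For $j\le l$, the ratio $\mu_l/\mu_j$ is a product of fewer than $K$ consecutive ratios, so rounding changes it by at most $\zeta/K$. Whenever $u[v]\ne0$, it follows that
$$ \left\|\frac{u[v]}{\|u[v]\|_\infty}-\frac{u'[v]}{\|u'[v]\|_\infty}\right\|_1\le\zeta. $$
Thus \eqref{eq:weak2} implies that $u'[v]\ne0$ and $|\langle\omega_v,u'[v]\rangle|\le2\zeta\|u'[v]\|_\infty$.

For fixed $u'$ and $v$, this event has probability at most $2\zeta$: condition on all entries of $\omega_v$ except the one multiplying a largest entry of $u'[v]$. The events for different nodes are independent. The probability that some $u$ with $\|u\|_0=r$ satisfies \eqref{eq:weak} at $2r$ or more nodes is therefore at most
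$$ (2K^3/\zeta)^r(2K\zeta)^{2r}=(8K^5\zeta)^r=4^{-r}. $$
The sum over $r\ge1$ is at most $1/3$, so suitable weights exist. \qed

\subsubsection{Proof of Lemma~\ref{lem:model}}\label{sec:pf-model}

(i) Given $x\in C_s$, the set $F=\{v:\|x[v]\|_0>L+1\}$ is a subforest. Since $\sum_v\|x[v]\|_0\le(L+1)s$, it has at most $s$ nodes. Take $x'=x$ and $f=0$.

(ii) On $F$, the vector $f$ fits the target exactly. The nodes outside $F$ form disjoint complete subtrees. The error on the subtree rooted at $v$ depends only on $x'[v]$, which has at most $L+1$ nonzero entries.

For $0\le p,r\le s$, let $E(v,p,r)$ be the least squared error on the subtree rooted at $v$, given that it contains exactly $p$ nodes of $F$ and at most $r$ nonzero entries of $x'$. If $p=0$, compute it by solving a least squares problem for each support of size at most $\min\{r,L+1\}$. There are at most $(K+1)^{L+1}$ such supports. If $p\ge1$, then $v\in F$ contributes no error, and the budgets $(p-1,r)$ are divided among its children. The best division is found by adding one child at a time and keeping a table of $(s+1)^2$ values. The roots are combined in the same way. Tracing back the choices gives a nearest point.

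(iii) Write $y=Wx'+f$, with subforest $F$, and put $u=x-x'$. Then $z=Wu-f$ and $\|u\|_0\le2s$. Call a node \emph{hidden} if it lies in $F$ or satisfies \eqref{eq:weak}. By Lemma~\ref{lem:weights} there are at most $5s$ hidden nodes. Let $T_0$ be the largest subforest consisting of hidden nodes. It contains $F$.

Let $T_1$ be the set of nodes $v\notin T_0$ with $u[v]\ne0$ that are roots or have their parent in $T_0$. Their subtrees are disjoint, so $|T_1|\le2s$. Hence $T=T_0\cup T_1$ is a subforest of at most $7s$ nodes.

A node $v\in T_1$ is not hidden, by the maximality of $T_0$. Therefore
$$ |z_v|\ge\tfrac12\gamma g^{-\ell(v)}\|u[v]\|. $$
Its proper descendants lie outside $F$. By \eqref{eq:W}, the sum of the squares of $z$ over them is at most
$$ \frac14\sum_{j\ge1}g^{-2(\ell(v)+j)}\|u[v]\|^2\le\frac{2z_v^2}{(\gamma g)^2}. $$
Every node outside $T$ at which $z$ is nonzero is a proper descendant of a node of $T_1$. Summing over $T_1$ gives $\|z-z_T\|\le\sqrt2\,\|z\|/(\gamma g)\le\|z\|/(8\Lambda_0)$. \qed

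\subsubsection{Proof of Theorem~\ref{thm:lift}}\label{sec:pf-lift}

Let $x\in C_s$ and $\|BWx-b\|\le\eta$. All iterates lie in $\cM$. We show by induction that $\|Wx-y^j\|\le\rho_j$.

For $j=0$, apply Lemma~\ref{lem:model}(iii) to $z=Wx$. By \eqref{eq:inj} and $\|B\|\le1$,
$$ \|z\|\le\Lambda_0\|Bz_T\|+\tfrac18\|z\|\le\Lambda_0\|Bz\|+\tfrac14\|z\|. $$
Hence $\|Wx\|\le\frac43\Lambda_0(\|b\|+\eta)\le\rho_0$.

For the induction step, let $z=Wx-y^j$ and take $T$ from Lemma~\ref{lem:model}(iii). Then $z_T\in\cT_{7s}$ and
$$ \|Bz_T-(b-By^j)\|\le\eta+\rho_j/(8\Lambda_0). $$
The decoder of $B$ returns $\hat z$ with $\|\hat z-z_T\|\le\Lambda_0\eta+\rho_j/8$. Thus
$$ \|y^j+\hat z-Wx\|=\|\hat z-z\|\le\Lambda_0\eta+\rho_j/4. $$
Since $Wx\in\cM$, projection onto $\cM$ at most doubles the distance to $Wx$. This gives $\|y^{j+1}-Wx\|\le\rho_{j+1}$.

The quantity $\rho_j-4\Lambda_0\eta$ is halved at each step, which gives the number of steps. On the leaves, $Wx$ equals $x/(2g^L)$. The output therefore has error at most $10g^L\Lambda_0\eta\le g^{L+1}\eta$, and $g=512K^6\Lambda_0$. \qed

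\subsection{The Peeling Method}

\subsubsection{Proof of Theorem~\ref{thm:peel}}\label{sec:pf-peel}

For $i<I$, the number $k_i$ is a positive integer and $2^i<\beta$.

\medskip
\noindent\emph{Property (E).} Choose all edges independently and uniformly. Fix $Z$ and expose its at most $2d_ik_i=80t_i$ edges one at a time. Each repeats an earlier bucket with conditional probability at most $2^{-\alpha}$. The probability of more than $t_i$ repetitions is at most
$$ 2^{80t_i}2^{-\alpha t_i}\le2^{-\alpha t_i/2}\le2^{-16ak}. $$
By Lemma~\ref{lem:count} there are at most $2^{12ak}2^{3k}\le2^{15ak}$ sets $Z$. So (E) holds with positive probability.

\medskip
\noindent\emph{The invariant.} Let $z$ be supported on a subforest $T^*$ of at most $k$ nodes, and suppose that the data have error at most $\eta$. Put $T_0=\emptyset$. We claim that for $0\le i\le I$,
\begin{equation}\label{eq:inv}
|z_v-z^i_v|\le\rho_i\quad\mbox{for all but at most $k_i$ nodes }v.
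\end{equation}
This is clear for $i=0$. Assume it for some $i<I$, and drop the subscript from $d_i,t_i,\lambda_i,\rho_i,\nu_i$ and $H_i$. Let $S$ be the set of exceptional nodes. Write
$$ z-z^i=r+r', $$
where $r=(z-z^i)_S$. Then $\|r'\|_\infty\le\rho$, and both $r$ and $r'$ are supported on $T^*\cup T_i$.

\medskip
\noindent\emph{Step 1 estimates most buckets.} Call a bucket \emph{crowded} if it receives more than $\lambda$ edges from $T^*\cup T_i$. At most $2kd/\lambda=t$ buckets are crowded. Let $h$ be $Hr$ plus the restriction of $Hr'$ to the crowded buckets. Then $\|h\|_0\le dk_i+t\le2dk_i$.

The rest of $Hr'$ has entries of magnitude at most $\lambda\rho$, and its $\ell_1$ norm is at most $2kd\rho=\lambda t\rho$. Hence $\|H(z-z^i)-h\|\le\lambda\rho\sqrt t$. The tolerance $\eta_i$ is thus valid for $h$, and $\|\hat h-h\|\le\Lambda_1\eta_i$.

Call a bucket \emph{dirty} if its row was set to zero, or it is crowded, or $\hat h$ and $h$ differ there by more than $\Lambda_1\eta_i/\sqrt t$. At most $3t$ buckets are dirty.

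\medskip
\noindent\emph{Step 2 estimates most nodes.} Call a node \emph{bad} if $|y_v-z_v|>\nu$. We show that the subforest $U=T^*\cup T_i\cup T_{i+1}$ contains at most $k_i/4$ bad nodes. Otherwise, choose a set $Q$ of $\lfloor k_i/4\rfloor+1\le k_i$ of them and apply (E) to $Z=S\cup Q\subseteq U$.

Call an edge of $Z$ \emph{clean} if its bucket is not dirty and receives no other edge of $Z$. By (E), at most $2t$ edges of $Z$ share their bucket with another edge of $Z$. At most $3t$ of the remaining edges lead to dirty buckets. So at most $5t$ edges are not clean.

At the bucket of a clean edge of $v$, the vector $h$ equals $r_v$. If more than half of the edges of $v$ are clean, the median in step 2 is within $\Lambda_1\eta_i/\sqrt t$ of $r_v$. Since $|r'_v|\le\rho$, such a node is not bad. Every node of $Q$ thus has at least $d/2$ edges that are not clean. This gives $|Q|\le10t/d=k_i/4$, a contradiction.

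\medskip
\noindent\emph{Steps 3 and 4 restore the invariant.} A marked node of $T_{i+1}\setminus T^*$ is bad, because $z$ vanishes there. There are thus at most $k_i/4$ such nodes. Since $T^*$ is a candidate in step 3, the set $T^*\setminus T_{i+1}$ also contains at most $k_i/4$ marked nodes.

Exclude these last nodes and the bad nodes of $U$, at most $k_i/2=k_{i+1}$ nodes in all. At any other node of $T_{i+1}$ we have $|z^{i+1}_v-z_v|\le\nu$. At any other node of $T^*\setminus T_{i+1}$ we have $z^{i+1}_v=0$ and $|z_v|\le|y_v|+\nu\le2\nu$. Both vectors vanish outside $T^*\cup T_{i+1}$. This proves \eqref{eq:inv} for $i+1$.

\medskip
\noindent\emph{The final error.} Since $\lambda_i\le80\beta$ and $t_i\ge k/(40\beta)$, we have $\rho_{i+1}\le320\beta\Lambda_1(\rho_i+\eta/\sqrt k)$. Hence
\begin{equation}\label{eq:rho}
\rho_I\sqrt k\le(640\beta\Lambda_1)^I\eta.
\end{equation}
By \eqref{eq:inv}, $z-z^I=r+r'$ with $\|r\|_0\le k_I$, $\|r'\|_0\le2k$ and $\|r'\|\le\rho_I\sqrt{2k}$. If $k_I<1$, then $r=0$ and the error is $\|r'\|$.

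Otherwise $k/(2\beta)<k_I\le k/\beta$. The set $C_{k_I}\subseteq\real^N$ is a union of at most $(2e\beta2^\beta)^{k/\beta}\le e^{3k}$ coordinate subspaces, so Lemma~\ref{lem:iht} applies with $h=3k$. Splitting $r'$ into at most $4\beta$ disjoint pieces in $C_{k_I}$ gives $\|Gr'\|\le4\sqrt\beta\,\|r'\|$. The final tolerance is therefore valid for $r$, and the output has error at most
$$ 5\big(\eta+4\rho_I\sqrt{2k\beta}\big)+\rho_I\sqrt{2k}. $$
In both cases, \eqref{eq:rho} bounds the error by $(\beta\Lambda_1)^{C\log\beta}\eta$.

\medskip
\noindent\emph{Rows and normalization.} The number of rows is at most
$$ Ck+\sum_{i<I}2Md_ik_i\le Ck+2M\sum_{i<I}\Big(k_i+\frac{1280\,ak}{\alpha}\Big)\le CMk\Big(1+\frac{a\log\beta}{\alpha}\Big). $$
The squared norm of $H_i$ is at most the product of its largest column sum and its largest row sum. This product is at most $d_i\cdot40N/k_i\le360\beta^32^\beta$. Also $\|G\|\le C2^{\beta/2}$, so the whole matrix has norm at most $C\beta^22^{\beta/2}$. Dividing the matrix by this number multiplies the amplification by the same number, which gives the stated $\Lambda_0$. The bounds on the calls and the work follow from the description of the method and from $d_ik_i\le9k\beta$. \qed

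\begin{thebibliography}{99}

\bibitem{AS22} K.~Axiotis and M.~Sviridenko. Iterative hard thresholding with adaptive regularization: Sparser solutions without sacrificing runtime. arXiv:2204.08274, 2022.

\bibitem{BJCC16} M.~Bakshi, S.~Jaggi, S.~Cai, and M.~Chen. SHO-FA: Robust compressive sensing with order-optimal complexity, measurements, and bits. {\em IEEE Trans. Inform. Theory}, 62, 2016.

\bibitem{BEHSWZ22} A.~S. Bandeira, A.~El~Alaoui, S.~B. Hopkins, T.~Schramm, A.~S. Wein, and I.~Zadik. The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727, 2022.

\bibitem{BCDH10} R.~G. Baraniuk, V.~Cevher, M.~F. Duarte, and C.~Hegde. Model-based compressive sensing. {\em IEEE Trans. Inform. Theory}, 56:1982--2001, 2010.

\bibitem{BE13} A.~Beck and Y.~C. Eldar. Sparsity constrained nonlinear optimization: Optimality conditions and algorithms. {\em SIAM J. Optim.}, 23:1480--1509, 2013. arXiv:1203.4580.

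\bibitem{B11} T.~Blumensath. Sampling and reconstructing signals from a union of linear subspaces. {\em IEEE Trans. Inform. Theory}, 57:4660--4671, 2011.

\bibitem{BD09} T.~Blumensath and M.~E. Davies. Iterative hard thresholding for compressed sensing. {\em Appl. Comput. Harmon. Anal.}, 27:265--274, 2009.

\bibitem{CL14} E.~J. Cand\`es and X.~Li. Solving quadratic equations via PhaseLift when there are about as many equations as unknowns. {\em Found. Comput. Math.}, 14:1017--1026, 2014.

\bibitem{CRT06} E.~J. Cand\`es, J.~Romberg, and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. {\em Comm. Pure Appl. Math.}, 59:1207--1223, 2006.

\bibitem{CS08} R.~Chartrand and V.~Staneva. Restricted isometry properties and nonconvex compressive sensing. {\em Inverse Problems}, 24:035020, 2008.

\bibitem{CM05} G.~Cormode and S.~Muthukrishnan. An improved data stream summary: The count-min sketch and its applications. {\em J. Algorithms}, 55:58--75, 2005.

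\bibitem{DIPW10} K.~Do~Ba, P.~Indyk, E.~Price, and D.~P. Woodruff. Lower bounds for sparse recovery. In {\em Proc. SODA}, 2010.

\bibitem{D06} D.~L. Donoho. Compressed sensing. {\em IEEE Trans. Inform. Theory}, 52:1289--1306, 2006.

\bibitem{DJM13} D.~L. Donoho, A.~Javanmard, and A.~Montanari. Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. {\em IEEE Trans. Inform. Theory}, 59:7434--7464, 2013.

\bibitem{FPRU10} S.~Foucart, A.~Pajor, H.~Rauhut, and T.~Ullrich. The Gelfand widths of $\ell_p$-balls for $0<p\le1$. {\em J. Complexity}, 26:629--640, 2010.

\bibitem{FR13} S.~Foucart and H.~Rauhut. {\em A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GZ17} D.~Gamarnik and I.~Zadik. Sparse high-dimensional linear regression. Algorithmic barriers and a local search algorithm. arXiv:1711.04952, 2017.

\bibitem{IR08} P.~Indyk and M.~Ru\v{z}i\'c. Near-optimal sparse recovery in the $L_1$ norm. In {\em Proc. FOCS}, 2008.

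\bibitem{IVW17} M.~Iwen, A.~Viswanathan, and Y.~Wang. Robust sparse phase retrieval made easy. {\em Appl. Comput. Harmon. Anal.}, 42:135--142, 2017.

\bibitem{LMW26} H.~Lin, V.~Mirrokni, and D.~P. Woodruff. The condition-number barrier in sparse least squares. arXiv:2608.02588, 2026.

\bibitem{M15} A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. In {\em Proc. STOC}, 2015.

\bibitem{PS12} E.~Porat and M.~J. Strauss. Sublinear time, measurement-optimal, sparse recovery for all. In {\em Proc. SODA}, 2012.

\bibitem{V12} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In {\em Compressed Sensing: Theory and Applications}. Cambridge Univ. Press, 2012.

\end{thebibliography}

\end{document}
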